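\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oB}{\overline{B}}
\newcommand{\Ev}{\operatorname{Ev}}

\title{A short proof of local and global existence for a cell population equation with state-dependent delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Getto and Waurick proved that a model of stem cell maturation, in which the delay is the time an ODE solution needs to reach a threshold, generates a semiflow on the solution manifold, and that its nonnegative solutions are global. We give a short proof of their theorem. One application of the implicit function theorem shows that the delay and the growth factor are continuously differentiable on a space of merely continuous histories. This yields both the smoothness required for the semiflow and the continuation of solutions, with no Lipschitz estimates for the functionals and no compactness argument for trajectories. The method extends one that Gedeon, Humphries, Mackey, Walther and Wang used for speeds that do not depend on maturity. Several hypotheses of the original theorem turn out to be unnecessary.
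\end{abstract}

{\footnotesize\noindent\textbf{Mathematics subject classification 2020:} 34K05; 34K43; 92C37}

\tableofcontents

\section{Introduction}
The subject of this note is the system
\begin{align}
w'(t)&=q(v(t))\,w(t),\label{eq:w}\\
v'(t)&=\beta(v(t-\tau(v_t)))\,w(t-\tau(v_t))\,\cF(v_t)-\mu v(t),\label{eq:v}
\end{align}
where $v_t(\theta):=v(t+\theta)$ for $\theta\in[-h,0]$. The delay $\tau$ and the factor $\cF$ are built from two functions $g,d$ and two numbers $x_1<x_2$. Given a history $\psi$, one finds $y=y(\cdot,\psi)$ from
\begin{equation}\label{eq:y}
y'(s)=-g(y(s),\psi(-s)),\qquad y(0)=x_2,
\end{equation}
and then $\tau(\psi)$ and $\cF(\psi)$ from
\begin{equation}\label{eq:tauF}
y(\tau(\psi),\psi)=x_1,\qquad
\cF(\psi):=\exp\int_0^{\tau(\psi)}d(y(s,\psi),\psi(-s))\,ds.
\end{equation}

The model is due to Alarc\'on et al.\ \cite{Alarcon}. Stem cells, of concentration $w$, grow at net rate $q$ and start to mature at rate $\beta$. A maturing cell travels from maturity $x_1$ to maturity $x_2$ at speed $g$, and on the way its cohort grows at net rate $d$. Mature cells, of concentration $v$, die at rate $\mu$ and regulate all the other rates.

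For equations with state-dependent delay, a general theorem of Walther \cite{Walther,HKWW} provides a local semiflow once a smoothness condition (S) has been verified. The main result of Getto and Waurick \cite[Theorem 1.13]{GW} is that $\tau$ and $\cF$ satisfy (S), that (\ref{eq:w}--\ref{eq:v}) has a local semiflow, and that nonnegative initial data give nonnegative global solutions. Their proof passes through about thirty auxiliary statements. It differentiates $y$, $\tau$ and $\cF$ in turn with respect to $C^1$-histories, extends the resulting formulas to continuous directions, and checks the continuity of each extension. Global existence is then derived from Lipschitz estimates, the Arzel\`a--Ascoli theorem and a result on semiflows in metric spaces. Later, Bal\'azs, Getto and R\"ost \cite{BGR} and Aigner and Waurick \cite{AW} proved well-posedness of the model in spaces of Lipschitz functions and in $H^1$. These two papers are not concerned with the differentiability assertions of the theorem.

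We prove the whole theorem from one fact: $\tau$ and $\cF$ are continuously differentiable with respect to the \emph{supremum norm}. The reason is that $\psi$ enters (\ref{eq:y}--\ref{eq:tauF}) only through integrals, so that the functions evaluated at the variable time $\tau$ are $C^1$ even if $\psi$ is not. Condition (S) for $\tau$ and $\cF$ is then automatic. Moreover, the right-hand side of (\ref{eq:w}--\ref{eq:v}) is continuous in the supremum norm, so a solution can be continued as soon as it has a limit in the domain. The limit exists by monotonicity.

In method, the closest earlier work is that of Gedeon, Humphries, Mackey, Walther and Wang \cite[Sections 2 and 3]{GHMWW}; see also \cite[Appendix A]{Operon}. They study gene regulation models with a delay given by $\int_{-\tau}^0g(\psi(s))\,ds=\mathrm{const}$, which is the case where $g$ does not depend on maturity and $y$ is explicit. Differentiating the delay on continuous histories, deducing (S) from this, and the continuation argument of Lemma \ref{lem:cont} all appear in \cite{GHMWW}. Treating an ODE as an implicit equation in a function space is also classical, see Robbin \cite{Robbin}. What we add is to solve for the pair $(y,\tau)$ in one step, which covers maturity-dependent $g$ and the factor $\cF$, and an argument for global existence that needs no bounds on $\beta$, on $q$ or on any derivative.

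Section \ref{s:results} states the results, going from general equations to the specific model, and ends with the main theorem (Theorem \ref{thm:main}). Section \ref{s:proofs} proves them in the same order. Section \ref{s:disc} discusses the proof and its hypotheses. Apart from textbook facts on ODE and on calculus in Banach spaces, the only result used without proof is Walther's theorem, which is also the starting point of \cite{GW}.

\section{Known results and main results}\label{s:results}

\subsection{General equations with state-dependent delay}\label{ss:general}
On a compact interval, continuous functions carry the supremum norm $\|\cdot\|$ and continuously differentiable functions the norm $\|\phi\|^1:=\|\phi\|+\|\phi'\|$. Fix $h>0$ and write $C:=C([-h,0],\R^n)$ and $C^1:=C^1([-h,0],\R^n)$. Derivatives are Fr\'echet derivatives, and $\R_+:=[0,\infty)$. A map $f:U\to\R^m$ on an open set $U\subset C^1$ \emph{satisfies} (S) if
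\begin{itemize}
\item[(S1)] $f$ is continuously differentiable,
\item[(S2)] for every $\phi\in U$, $Df(\phi)$ has a linear extension $D_ef(\phi):C\to\R^m$,
\item[(S3)] $(\phi,\chi)\mapsto D_ef(\phi)\chi$ is continuous on $U\times C$.
\end{itemize}
Because the inclusion $C^1\to C$ is linear and bounded, we have the following restriction rule.
\begin{itemize}
\item[(R)] If $U_0\subset C$ is open and $F:U_0\to\R^m$ is continuously differentiable, then the restriction of $F$ to $U_0\cap C^1$ satisfies (S), with $DF(\phi)$ as the extension.
\end{itemize}

Now let $m=n$. A \emph{solution} of
\begin{equation}\label{eq:ivp}
x'(t)=f(x_t)\quad(t>0),\qquad x_0=\phi,
\end{equation}
is a continuously differentiable function $x:[-h,T)\to\R^n$, $0<T\le\infty$, whose segments $x_t$ lie in $U$ and satisfy \eqref{eq:ivp}. The \emph{solution manifold} is $X:=\{\phi\in U:\phi'(0)=f(\phi)\}$.

\begin{theorem}[Walther; see {\cite[Theorem 3.2.1]{HKWW}}]\label{thm:walther}
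Let $f:U\to\R^n$ satisfy {\rm(S)} and let $X\ne\emptyset$. Then $X$ is a $C^1$-submanifold of $U$ of codimension $n$. For every $\phi\in X$, problem \eqref{eq:ivp} has exactly one noncontinuable solution $x^\phi:[-h,t_\phi)\to\R^n$. Its segments lie in $X$, and $S(t,\phi):=x^\phi_t$ is a continuous semiflow on $X$ with domain $\Omega:=\{(t,\phi):\phi\in X,\ 0\le t<t_\phi\}$.
\end{theorem}

As in \cite{GW}, we say that $f$ \emph{induces a local semiflow} if these conclusions hold. The next lemma isolates the continuation argument of \cite[Section 3]{GHMWW}.

\begin{lemma}\label{lem:cont}
In the setting of Theorem \ref{thm:walther}, let $U=U_0\cap C^1$ with $U_0\subset C$ open, and let $f$ be the restriction of a map on $U_0$ that is continuous for $\|\cdot\|$. If $\phi\in X$ and $T:=t_\phi<\infty$, then $x^\phi$ has no continuous extension $x:[-h,T]\to\R^n$ with $x_T\in U_0$.
\end{lemma}

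\subsection{The stem cell equation}\label{ss:cell}
From now on $I\subset\R$ is open and nonempty. We put
\begin{align*}
M_0&:=C([-h,0],I),& U_0&:=C([-h,0],\R\times I),\\
M&:=C^1([-h,0],I),& U&:=C^1([-h,0],\R\times I).
\end{align*}
The sets in the first line carry the supremum norm and those in the second line the $C^1$-norm. Each is open in its Banach space. With $x=(w,v)$, system (\ref{eq:w}--\ref{eq:v}) has the form \eqref{eq:ivp}, where for $\phi=(\varphi,\psi)$
\begin{equation}\label{eq:f}
f(\phi):=\Big(q(\psi(0))\varphi(0),\ \ \beta(\psi(-\tau(\psi)))\,\varphi(-\tau(\psi))\,\cF(\psi)-\mu\psi(0)\Big).
\end{equation}
For the moment, $\tau$ and $\cF$ need not come from \eqref{eq:tauF}.

\begin{prop}\label{prop:cell}
Let $0\in I$ and $\mu\ge0$, and let
\[
\beta:I\to\R_+,\qquad q:I\to\R,\qquad \tau:M_0\to(0,h),\qquad \cF:M_0\to\R_+
\]
be continuously differentiable.
\begin{itemize}
\item[(a)] The map $f:U\to\R^2$ satisfies {\rm(S)} and induces a local semiflow.
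\item[(b)] Assume also that $\R_+\subset I$ and that, on nonnegative histories, $\cF$ is bounded and $\tau\ge\delta$ for some $\delta>0$. Then for every nonnegative $\phi\in X$ the solution $x^\phi$ is nonnegative and $t_\phi=\infty$.
\end{itemize}
\end{prop}

\subsection{The delay and the growth factor}\label{ss:spec}
Let $x_1,x_2\in\R$ and $b,K,\varepsilon>0$. Put $h:=b/K$, and let $J$ be an open interval containing $\oB:=[x_2-b,x_2+b]$. Property (G) of \cite{GW} consists of three conditions:
\begin{itemize}
\item[(G1)] $g:J\times I\to\R$ is continuously differentiable,
\item[(G2)] $|\partial_1g|<K/b$ on $\oB\times I$,
\item[(G3)] $\varepsilon\le g\le K$ on $\oB\times I$, and $0<x_2-x_1<\varepsilon h$.
\end{itemize}
We shall not need (G2). The key step is the following.

\begin{prop}\label{prop:key}
Assume {\rm(G1)} and {\rm(G3)}. For every $\psi\in M_0$, problem \eqref{eq:y} has exactly one solution $y(\cdot,\psi)\in C^1([0,h],J)$. This solution has values in $\oB$ and equals $x_1$ at exactly one time $\tau(\psi)$, and
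\begin{equation}\label{eq:bounds}
\frac{x_2-x_1}{K}\le\tau(\psi)<h.
\end{equation}
The map $\tau$ is continuously differentiable on $M_0$. If $d:J\times I\to\R$ is continuously differentiable, then $\cF$ is continuously differentiable on $M_0$ as well.
\end{prop}

The two propositions combine to give the theorem of Getto and Waurick.

\begin{theorem}\label{thm:main}
Let $I\subset\R$ be open and nonempty, and let $g$ satisfy {\rm(G1)} and {\rm(G3)}.
\begin{itemize}
\item[(a)] For every $\psi\in M$ there is a unique solution $y(\cdot,\psi)\in C^1([0,h],\oB)$ of \eqref{eq:y} and a unique $\tau(\psi)\in[0,h]$ with $y(\tau(\psi),\psi)=x_1$. The map $\tau:M\to\R$ satisfies {\rm(S)}.
\item[(b)] If in addition $d:J\times I\to\R$ is continuously differentiable, then $\cF:M\to\R$ satisfies {\rm(S)}.
\item[(c)] If in addition $0\in I$, $\mu\ge0$, and $\beta:I\to\R_+$ and $q:I\to\R$ are continuously differentiable, then the map $f$ in \eqref{eq:f} induces a local semiflow $S$.
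\item[(d)] If in addition $\R_+\subset I$ and $d$ is bounded above on $[x_1,x_2]\times\R_+$, then every $\phi\in X\cap C^1([-h,0],\R_+^2)$ has $t_\phi=\infty$, and $S(t,\phi)\in C^1([-h,0],\R_+^2)$ for all $t\ge0$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.13]{GW}, where (G2) is assumed throughout. Part (d) is stated there for $I=(R_-,\infty)$ with $R_-<0$, under the following hypotheses: $d$ is bounded on $\oB\times I$; the derivatives $\partial_2g$, $\partial_1d$, $\partial_2d$ are bounded on $\oB\times A$ for bounded $A\subset I$; and $\beta$, $q$ are bounded and Lipschitz on bounded sets. The first of these already implies our condition on $d$.

Continuous differentiability of $\beta$ and $q$ is not an extra hypothesis. It is not repeated in part (c) of the arXiv version of \cite{GW}, but it is assumed in Theorem 1.10 there, from which (c) is deduced. Section \ref{s:disc} shows that (c) fails without it.
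\end{remark}

\section{Proofs of Section \ref{s:results}}\label{s:proofs}

\subsection{General equations with state-dependent delay -- proof of \ref{ss:general}}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Suppose that $x$ is such an extension. As $x$ is uniformly continuous, $t\mapsto x_t\in U_0$ is continuous on $[0,T]$, and hence so is $t\mapsto f(x_t)$. The identity
\[
x(t)=\phi(0)+\int_0^tf(x_s)\,ds
\]
therefore extends from $[0,T)$ to $[0,T]$. Thus $x$ is continuously differentiable on $[-h,T]$ and $x'(T)=f(x_T)$, which means that $\eta:=x_T\in X$. The $C^1$-functions $x$ and $x^\eta(\cdot-T)$ agree on $[T-h,T]$. Together they form a solution on $[-h,T+t_\eta)$, although $x^\phi$ is noncontinuable.
\end{proof}

\subsection{The stem cell equation -- proofs of \ref{ss:cell}}
Here and in the next subsection we use two standard facts, on evaluation and on substitution; compare \cite[Section 2]{GHMWW}. We include their proofs.

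\begin{lemma}\label{lem:calc}
Let $\Delta$ be a compact interval with interior $\Delta^\circ\neq\emptyset$.
\begin{itemize}
\item[(a)] The map $\Ev(u,s):=u(s)$ is continuous on $C(\Delta,\R^n)\times\Delta$. On $C^1(\Delta,\R^n)\times\Delta^\circ$ it is continuously differentiable, with $D\Ev(u,s)(z,\rho)=z(s)+u'(s)\rho$.
\item[(b)] Let $O\subset\R^2$ be open and $k:O\to\R$ continuously differentiable. Then $u\mapsto k\circ u$ is continuously differentiable from $C(\Delta,O)$ to $C(\Delta,\R)$, with derivative $z\mapsto(\nabla k\circ u)\cdot z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Continuity follows from $|\tilde u(t)-u(s)|\le\|\tilde u-u\|+|u(t)-u(s)|$. For $C^1$-functions, the two partial derivatives are $z\mapsto z(s)$ and $u'(s)$. The first is continuous in the operator norm, since $|z(t)-z(s)|\le\|z\|^1|t-s|$. The second equals $\Ev(u',s)$ and so is continuous too.

(b) The range of $u$ has a compact neighborhood in $O$, on which $\nabla k$ is uniformly continuous. Hence $\|\nabla k\circ(u+z)-\nabla k\circ u\|\to0$ as $\|z\|\to0$. This shows that the proposed derivative is continuous in $u$, and also that
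\[
k\circ(u+z)-k\circ u-(\nabla k\circ u)\cdot z=\int_0^1\big(\nabla k\circ(u+\lambda z)-\nabla k\circ u\big)\cdot z\,d\lambda
\]
has norm $o(\|z\|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
(a) For $\phi=(\varphi,\psi)\in U$ let $E(\phi):=\phi(-\tau(\psi))\in\R\times I$. By Lemma \ref{lem:calc}(a) and the chain rule, $E$ is continuously differentiable, and for $\chi=(\chi_1,\chi_2)\in C^1$
\[
DE(\phi)\chi=\chi(-\tau(\psi))-\phi'(-\tau(\psi))\,D\tau(\psi)\chi_2 .
\]
The right-hand side is defined and linear for all $\chi\in C$. It is continuous in $(\phi,\chi)\in U\times C$, because $\Ev$ is continuous and $\tau$ is continuously differentiable on $M_0$. So $E$ satisfies (S). Together with (R), this shows that
\[
A:U\to(\R\times I)^2\times\R,\qquad A(\phi):=(\phi(0),E(\phi),\cF(\psi)),
\]
satisfies (S). Now $f=H\circ A$ with the continuously differentiable function
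\[
H(p_1,\dots,p_5):=\big(q(p_2)p_1,\ \beta(p_4)p_3p_5-\mu p_2\big).
\]
Hence $f$ satisfies (S), with $D_ef(\phi)=DH(A(\phi))D_eA(\phi)$. Since $f(0)=0$, we have $0\in X$, and Theorem \ref{thm:walther} applies.

(b) Write $x^\phi=(w,v)$ and $T:=t_\phi$. On $[0,T)$, equations (\ref{eq:w}--\ref{eq:v}) give
\begin{align}
w(t)&=w(0)\exp\int_0^tq(v(s))\,ds,\label{eq:w2}\\
\big(e^{\mu t}v(t)\big)'&=e^{\mu t}\beta(v(t-\tau(v_t)))\,w(t-\tau(v_t))\,\cF(v_t).\label{eq:v2}
\end{align}
As $\phi$ is nonnegative, \eqref{eq:w2} shows that $w\ge0$ on $[-h,T)$. By \eqref{eq:v2}, $e^{\mu t}v(t)$ is then nondecreasing on $[0,T)$, so $v\ge0$ as well.

Suppose that $T<\infty$. For $0\le t<T$ the delayed time $t-\tau(v_t)$ lies in the compact interval $[-h,T-\delta]$, on which the continuous function $(\beta\circ v)\,w$ is bounded. Since $\cF(v_t)$ is bounded too, so is the right-hand side of \eqref{eq:v2}. Thus $e^{\mu t}v(t)$ is monotone and bounded, and $v(t)$ has a limit in $\R_+\subset I$ as $t\uparrow T$. By \eqref{eq:w2}, $w(t)$ then has a finite limit as well. So $x^\phi$ extends continuously to $[-h,T]$, with last segment in $U_0$. By Lemma \ref{lem:calc}(a), formula \eqref{eq:f} defines a continuous map on $U_0$. This contradicts Lemma \ref{lem:cont}.
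\end{proof}

\subsection{The delay and the growth factor -- proofs of \ref{ss:spec}}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\psi\in M_0$. The function $(s,\xi)\mapsto g(\xi,\psi(-s))$ is continuous and locally Lipschitz in $\xi$ on $[0,h]\times J$. It is bounded by $K$ on $[0,h]\times\oB$, and $Kh=b$. By the Picard--Lindel\"of theorem, \eqref{eq:y} has a solution $y:[0,h]\to\oB$, and it has no other solution with values in $J$. Since $-K\le y'\le-\varepsilon$ and $0<x_2-x_1<\varepsilon h$, this solution passes through $x_1$ exactly once, at a time that satisfies \eqref{eq:bounds}.

Let $Y:=C^1([0,h],J)$, an open subset of $Z:=C^1([0,h],\R)$. For continuously differentiable $k:J\times I\to\R$ define
\[
P_k:M_0\times Y\to Z,\qquad P_k(\psi,y)(t):=\int_0^tk(y(s),\psi(-s))\,ds .
\]
This map is continuously differentiable. Indeed, it is composed of the bounded linear map $(\psi,y)\mapsto(y,\psi(-\,\cdot))\in C([0,h],\R^2)$, the substitution map of Lemma \ref{lem:calc}(b), and integration, which is a bounded linear map from $C([0,h],\R)$ to $Z$. By Lemma \ref{lem:calc}(a),
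\[
G:M_0\times Y\times(0,h)\to Z\times\R,\qquad
G(\psi,y,r):=\big(y-x_2+P_g(\psi,y),\ y(r)-x_1\big),
\]
is then continuously differentiable too. By the first paragraph, its zeros are exactly the points $(\psi,y(\cdot,\psi),\tau(\psi))$ with $\psi\in M_0$.

At such a zero, the derivative of $G$ with respect to $(y,r)$ is the operator on $Z\times\R$ given by
\[
(z,\rho)\mapsto\Big(z+\int_0^{\,\cdot}a(s)z(s)\,ds,\ \ z(r)+y'(r)\rho\Big),
\qquad a(s):=\partial_1g(y(s),\psi(-s)).
\]
It maps $(z,\rho)$ to a given $(p,c)\in Z\times\R$ if and only if
\[
z'+az=p',\qquad z(0)=p(0),\qquad y'(r)\rho=c-z(r).
\]
This linear initial value problem has exactly one solution $z\in Z$, and the last equation then determines $\rho$, because $y'(r)\le-\varepsilon$. So the operator is a bounded bijection of a Banach space, and hence an isomorphism. By the implicit function theorem, $\psi\mapsto(y(\cdot,\psi),\tau(\psi))$ is continuously differentiable from $M_0$ to $Z\times\R$. Finally,
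\[
\cF(\psi)=\exp\Ev\big(P_d(\psi,y(\cdot,\psi)),\,\tau(\psi)\big)
\]
is continuously differentiable by the chain rule and Lemma \ref{lem:calc}(a), since $P_d$ maps into $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (a) and (b) follow from Proposition \ref{prop:key} and (R). Part (c) follows from Propositions \ref{prop:key} and \ref{prop:cell}(a). For (d), choose $L\ge0$ with $d\le L$ on $[x_1,x_2]\times\R_+$. Since $y(s,\psi)\in[x_1,x_2]$ for $0\le s\le\tau(\psi)$, we have $\cF(\psi)\le e^{Lh}$ for nonnegative $\psi$. By \eqref{eq:bounds}, Proposition \ref{prop:cell}(b) applies with $\delta=(x_2-x_1)/K$.
\end{proof}

\section{Discussion}\label{s:disc}
The proof separates two features of the model. The implicit definition of the delay causes no loss of smoothness. Only the evaluation $\phi(-\tau(\psi))$ requires $C^1$-histories, and it is the one place where (S2) and (S3) are checked by hand. In particular, formulas for $Dy$, $D\tau$ and $D\cF$ are never needed. Working on continuous histories also replaces the general criterion for global existence in \cite[Theorem 1.6]{GW}, along with the Lipschitz estimates needed to apply it. That criterion covers functionals defined only on $C^1$, and we do not reprove it.

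The journal version of \cite{GW} treats a variant of the model, which is recalled in \cite[Section 2]{AW}. There $\beta=\gamma/g(x_1,\cdot)$ for a given rate $\gamma$, the functions $d$ and $\partial_1g$ are continuously differentiable, and the growth factor is
\[
g(x_2,\psi(0))\,\exp\int_0^{\tau(\psi)}(d-\partial_1g)(y(s,\psi),\psi(-s))\,ds .
\]
The prefactor is continuously differentiable on $M_0$ and has values in $[\varepsilon,K]$. So Propositions \ref{prop:cell} and \ref{prop:key} give Theorem \ref{thm:main} for this variant too, with $d-\partial_1g$ in place of $d$. For well-posedness in $H^1$, the smallness condition (G2) was already removed in \cite{AW}.

We end with two examples on the hypotheses that remain. In both, $I=(-1,\infty)$, $J=\R$, $g\equiv1$, $\varepsilon=K=1$, $b=2$, $x_1=1$ and $x_2=2$, so that $\tau\equiv1$. We also take $\mu=0$.

First, differentiability of the rates cannot be omitted from (c). For $\beta=0$ and $q(v)=|v|$, the set $X$ is given by $\varphi'(0)=|\psi(0)|\varphi(0)$ and $\psi'(0)=0$. The initial velocity $\chi$ of any curve in $X$ that starts at the constant function $(1,0)$ satisfies $\chi_1'(0)=|\chi_2(0)|\ge0$. The value $1$ is attained by the curve $\varphi(\theta)=1+\lambda\theta$, $\psi\equiv\lambda$, $\lambda\ge0$. These velocities therefore do not form a vector space, and $X$ is not a $C^1$-submanifold.

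Second, the bound on $d$ cannot be omitted from (d). Let $q=0$, $\beta=1$ and $d(\xi,v)=v$. Put $\psi(\theta):=e^{24\theta}$ and $\varphi\equiv c:=24\exp(-\int_{-1}^0\psi)$. Then $c>24/e>8$ and $\phi:=(\varphi,\psi)\in X$. The solution satisfies $w\equiv c$ and $v'(t)=c\exp\int_{t-1}^tv$. For $0\le t<\min\{1,t_\phi\}$, the function $u(t):=\int_0^tv$ has $u'>0$ and $u''\ge8e^u$. Hence $(u')^2\ge16(e^u-1)$, and
\[
t\le\int_0^\infty\frac{du}{4\sqrt{e^u-1}}=\frac{\pi}{4}<1 .
\]
Thus $t_\phi\le\pi/4$, and this positive solution is not global.

\end{document}
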